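\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Cusp Shapes Under Dehn Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the change in shape of the unfilled cusps of a hyperbolic 3--manifold under every Dehn filling along slopes longer than $6$. The bound involves only cusp areas and slope lengths, is sharp up to a universal constant, and needs no cone deformation. The proof also gives a uniform Neumann--Zagier volume formula in the same range.

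As an application, if a knot has a prime, twist reduced diagram with $n\geq 2$ twist regions, each with at least $6$ crossings, then the height of its cusp is at least $n/80$. A linear lower bound was previously known for $116$ crossings per twist region.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
Many hyperbolic 3--manifolds are presented as Dehn fillings of manifolds whose geometry is explicit. To use such a presentation, one must know which features of the geometry survive the filling. This paper concerns the Euclidean similarity structures, or \emph{shapes}, of the cusps that are left unfilled.

Let $N$ be an orientable hyperbolic 3--manifold of finite volume. Let $V_1,\dots,V_n$ and $U_1,\dots,U_k$ be horocusps with disjoint interiors, one in each end. Let $A_j$ be the area of $\partial V_j$, let $s_j$ be a slope of length $\ell_j$ on $\partial V_j$, and let $M=N(s_1,\dots,s_n)$. If every $\ell_j>6$, then $M$ is hyperbolic, by the 6--theorem of Agol \cite{agol} and Lackenby \cite{lack} and geometrization. The number $6$ cannot be lowered \cite{agol}.

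Write $d_i$ for the Teichm\"uller distance between the shapes of the $i$-th unfilled cusp in $N$ and in $M$. Thus the linear map between the two marked flat tori, scaled to have equal area, has singular values $e^{\pm d_i}$.

\subsection{Cone deformations}
Purcell \cite{purcell} bounded the change in cusp shape using the cone deformations of Hodgson and Kerckhoff \cite{hk}. Her theorem requires a deformation from $N$ to $M$ with tube radius at least $0.56$ throughout. This is guaranteed when each normalized length $L_j=\ell_j/\sqrt{A_j}$ is at least about $10.64$. The resulting bound on the change in normalized height of a cusp has order $\sqrt n/\min_jL_j^2$.

Futer, Purcell and Schleimer \cite{fps} obtained explicit bilipschitz control when $\sum L_j^{-2}$ is small. Hamenst\"adt and J\"ackel \cite{hj} allow any number of cusps, provided that the slopes are sufficiently long and the cusps are sparsely distributed. These results do not reach the range of the 6--theorem.

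\subsection{Cusp shapes}
Our main result covers that whole range.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, if $\ell_j>6$ for all $j$, then
$$\sum_{i=1}^k\area(\partial U_i)\,\sinh^2 d_i\;\leq\; C\sum_{j=1}^n\frac{A_j}{\ell_j^4}.$$
\end{theorem}

The reverse inequality holds, with another constant, for a family in which the number of cusps and the slope lengths are independently as large as we like (\S\ref{sub:sharp}). Also, the length hypothesis cannot be replaced by hyperbolicity of $M$ (\S\ref{sec:knots}).

For comparison with \cite{purcell}, let $h$ be the normalized height of a fixed unfilled cusp, that is, the reciprocal of the least normalized length of a slope on it.

\begin{corollary}\label{cor:height}
If every $L_j\geq 6.45$, then $|h(M)-h(N)|\leq C\big(\sum_jL_j^{-4}\big)^{1/2}$.
\end{corollary}

We have not computed $C$, so Theorem \ref{thm:main} does not replace the numerical values in \cite{purcell} where those apply. The following coarser bound is explicit.

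\begin{theorem}\label{thm:explicit}
If $\ell_j>6$ for all $j$, then $\sum_i\area(\partial U_i)\,e^{2d_i}\leq \frac{256\pi^2}{81}\vol(M)$.
\end{theorem}

On the way to Theorem \ref{thm:main} we estimate the change in volume. Here $k=0$ is allowed.

\begin{theorem}\label{thm:volume}
If $\ell_j>6$ for all $j$, then
$$\Big|\vol(N)-\vol(M)-\pi^2\sum_j\frac{A_j}{\ell_j^2}\Big|\leq C\sum_j\frac{A_j}{\ell_j^4}.$$
\end{theorem}

Neumann and Zagier \cite{nz} proved this asymptotically for fixed $N$. Hodgson and Kerckhoff \cite{hk2} gave uniform estimates when $\sum L_j^{-2}$ is small. For slopes longer than $2\pi$, Futer, Kalfagianni and Purcell \cite{fkp} bounded the volume lost by a fraction of $\vol(N)$. Viaggi \cite{viaggi} recently bounded it from below, for long slopes, in terms of $A_j$ and $\ell_j$ alone, and our lower bound on the loss follows his argument. The new part of Theorem \ref{thm:volume} is the matching upper bound.

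\subsection{Applications to knot theory}
We use the terms \emph{twist region}, \emph{prime} and \emph{twist reduced} as in \cite{fp,purcell}. The \emph{height} $H$ of the cusp of a hyperbolic knot is the area of the cusp torus when the meridian is scaled to have length $1$.

\begin{theorem}\label{thm:knots}
Let $K$ be a knot with a prime, twist reduced diagram with $n\geq2$ twist regions, each containing at least $c\geq 6$ crossings. Then
$$n/80\leq H\leq 10\sqrt3\,(n-1)\qquad\text{and}\qquad H\geq (1-C/c^2)\,n.$$
The first pair of bounds also holds for the area of the maximal cusp.
\end{theorem}

The upper bound is known \cite{lp}. Purcell \cite{purcell} proved a linear lower bound for $c\geq116$, with relative error of order $1/c$ as $c\to\infty$. Linear lower bounds are also known for 2--bridge knots \cite{fkp2}, and for alternating knots with constant $2.278\times10^{-19}$ \cite{lp}. Our method does not treat $c\leq5$.

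\subsection{Organization of this paper}
Section \ref{sec:background} reviews the natural map of Besson, Courtois and Gallot \cite{bcg,bcg2}. In Section \ref{sec:change} we bound the change in cusp shape by the \emph{defect} of this map, which measures its failure to be an isometry. The averaging used there is modelled on Thurston's smearing \cite{thurston} and on the work of Barge and Ghys \cite{bg}. In Section \ref{sec:metric} we construct a negatively curved metric on any filling along slopes longer than $6$, agreeing with the original metric away from the cusps. This extends the Gromov--Thurston $2\pi$--theorem \cite{bh}, and we know of no earlier source for it. In Section \ref{sec:defect} we bound the defect and finish the proofs of the general theorems. Knots are treated in Section \ref{sec:knots}.

Outside the statement of Theorem \ref{thm:knots} and its proof, $c$ denotes a small positive universal constant. Throughout, $C$ denotes a large one. Both may change from line to line. Unit spheres carry their probability measures, and matrices carry the Hilbert--Schmidt norm.

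\section{Background on Natural Maps}\label{sec:background}

Let $g_0$ be the hyperbolic metric of $M$. Let $g$ be a complete metric on $M$ with curvature between two negative constants, which is hyperbolic on disjoint horocusps $U_i$, one in each end. The constants $c$ and $C$ will not depend on the pinching. In this section and the next, $d_i$ compares the cusp shapes of $g$ and $g_0$. After an isotopy, the identity has the form $(x,z)\mapsto(Lx,\lambda z)$ far out in each cusp, with $L$ linear, so it is bilipschitz.

Let $\Gamma=\pi_1M$ and let $Y$ be the universal cover of $(M,g)$. The identity extends to an equivariant homeomorphism $\varphi\colon\partial\HH^3\to\partial Y$.

\subsection{Horospheres}
A unit vector $v$ at $y\in Y$ determines a ray $\gamma_v$, ending at some $\xi\in\partial Y$. The Busemann function $b_\xi$ is $C^2$ and has gradient $-v$ at $y$ \cite{hi}. Let $W(v)$ be its Hessian there. Then $W(v)v=0$ and $W(v)>0$ on $v^\perp$. Along $\gamma_v$ we have the Riccati equation $W'=W^2+R(\cdot,\dot\gamma_v)\dot\gamma_v$. By Riccati comparison, if the curvature lies in $[-2,-\frac12]$ on the unit ball about $y$, then
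\begin{equation}\label{eq:W}
c\,(I-v\otimes v)\leq W(v)\leq C\,(I-v\otimes v).
\end{equation}

\subsection{The natural map}
For $x\in\HH^3$, identify $\partial\HH^3$ with the unit sphere at $x$, and let $\nu_x$ be the resulting visual measure. Regarding $\theta$ as a covector, we have $d_x\nu_x=2\theta\,\nu_x$. The natural map $G\colon\HH^3\to Y$ sends $x$ to the unique zero of the vector field $\int\nabla b_{\varphi(\theta)}\,d\nu_x(\theta)$. Let $\Theta(\theta)$ be the unit vector at $G(x)$ pointing to $\varphi(\theta)$, and put
$$B=\int\Theta\otimes\theta,\qquad H=\int\Theta\otimes\Theta,\qquad \overline W=\int W(\Theta).$$
The map $G$ is equivariant and $C^1$, and implicit differentiation gives
\begin{equation}\label{eq:dG}
dG=2\,\overline W^{-1}B,\qquad J:=\det dG=8\det B/\det\overline W.
\end{equation}
See \cite{bcg,bcg2}, and \cite{bcs} for manifolds with cusps.

By the Morse lemma, the homeomorphisms between the $g_0$-- and $g$--unit spheres at $x$ induced by $\varphi$, and their inverses, are equicontinuous as $x$ varies. So $\varphi_*\nu_x$, seen from $x$, is uniformly non-concentrated. Hence $G$ is at bounded distance from the identity and $dG$ is bounded, with bounds depending on $g$. In particular $G\colon(M,g_0)\to(M,g)$ is proper of degree one, and for bounded measurable $w$,
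\begin{equation}\label{eq:degree}
\int_{(M,g_0)}w(G)\,J=\int_{(M,g)}w.
\end{equation}

\subsection{The Jacobian}
Define
$$J_0=\frac{8\det B}{\det(I-H)},\qquad D(x)=\min_Q\int|\Theta(\theta)-Q\theta|^2,$$
where $Q$ ranges over orientation preserving linear isometries $T_x\HH^3\to T_{G(x)}Y$. Note that $|H-I/3|\leq2\sqrt D$. We need a stable form of the inequality of \cite{bcg}.

\begin{lemma}\label{lem:alg}
We have $|J_0|\leq1$ and $J_0\leq1-cD$.
\end{lemma}

\begin{proof}
Put $\Theta^\perp=\Theta-3B\theta$ and $H^\perp=\int\Theta^\perp\otimes\Theta^\perp$, so that $H=3BB^T+H^\perp$. Then $|J_0|=J_1J_2$, where
$$J_1=\frac8{3\sqrt3}\frac{\sqrt{\det H}}{\det(I-H)},\qquad J_2^2=\frac{\det(H-H^\perp)}{\det H}\leq1-\tfrac13\tr H^\perp.$$
The last inequality uses $H\leq I$. Let $e_1=1,e_2,e_3$ be the elementary symmetric functions of the eigenvalues of $H$. Then $\det(I-H)=e_2-e_3$, $\;3e_3\leq e_2^2$, and $e_2=\frac13-\frac12|H-I/3|^2$. Hence
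$$J_1\leq\frac{8/9}{1-e_2/3}=\big(1+\tfrac3{16}|H-I/3|^2\big)^{-1}.$$
If $\det B\leq0$ we are done, as $D\leq4$. Otherwise let $Q$ be the orthogonal factor in the polar decomposition of $B$. Then $D\leq\tr H^\perp+\frac13|3B-Q|^2$, and $|3B-Q|\leq|9BB^T-I|\leq3|H-I/3|+3\tr H^\perp$. The lemma follows.
\end{proof}

If \eqref{eq:W} holds at $G(x)$, then $\overline W\geq c(I-H)$, and so
\begin{equation}\label{eq:bounded}
|J(x)|\leq C,\qquad |dG(x)|\leq C/\det(I-H).
\end{equation}

\section{Change in Cusp Shape}\label{sec:change}

\subsection{Flux through a cusp}
Fix a cusp $U=U_i$, with peripheral group $\Pi$, and write $A=\area(\partial U)$ and $d=d_i$. Give the $\Pi$--invariant lift of $U$ in $Y$ upper half space coordinates $(x_1',x_2',z')$, with $z'\geq1$. Give $X=\HH^3/\Pi$ coordinates $(x_1,x_2,z)$, scaled so that the lattice has coarea $A$. After rotating both systems, the linear map from the second lattice to the first is $\mathrm{diag}(e^d,e^{-d})$.

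Let $\Omega\subset X$ be the set where $G$ lands in this lift. It projects bijectively to $G^{-1}(U)\subset M$. On $\Omega$ we write $z'$ for $z'\circ G$.

For $a\geq0$, $s>0$ and $0\leq h\leq1$ we have $azh\leq(az-s)_++sh$, and $\int_X(az-s)_+=Aa^2/2s$. Optimizing in $s$ gives, for functions $0\leq h\leq 1$ on $X$,
\begin{equation}\label{eq:bath}
\int_Xzh\leq\Big(2A\int_Xh\Big)^{1/2}.
\end{equation}

Let $p$ be a continuous function with $p=0$ on $(0,1]$ and $|p(s)|\leq s^{-2}$. The 2--forms
$$\omega_1=p(z')\,dx_2'\wedge dz',\qquad\omega_2=p(z')\,dz'\wedge dx_1',$$
extended by zero to $Y$, are closed and have norm at most $1$. They detect the cusp shape:
\begin{equation}\label{eq:flux}
\int_Xdx_1\wedge G^*\omega_1=e^{-d}A\int p,\qquad\int_Xdx_2\wedge G^*\omega_2=e^{d}A\int p.
\end{equation}
Indeed, for compactly supported $p$ these integrals depend only on $\int p$ and on the proper homotopy class of $G\colon X\to Y/\Pi$. So we may replace $G$ by the identity and move the support of $p$ far out, where the formulas are immediate. The general case follows by dominated convergence, since $\int_\Omega z<\infty$ by \eqref{eq:bath}.

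We have no universal pointwise bound on $G^*\omega_a$. The next lemma replaces it by a bounded form. Choose one such form $\omega$ for each cusp. Given a $\Pi_i$--invariant function $h_i$ on $\HH^3$ for each $i$, write $\sum h$ for $\sum_i\sum_{\gamma\in\Pi_i\backslash\Gamma}h_i\circ\gamma$. Thus $\int_M\sum h=\sum_i\int_{X_i}h_i$.

\begin{lemma}\label{lem:smear}
There are $\Pi$--invariant continuous forms $\hat\omega$ and $\zeta$ on $\HH^3$ with $G^*\omega=\hat\omega+d\zeta$ weakly, and
$$\sum|\hat\omega|\leq4\pi,\qquad\sum|\zeta|\leq2\pi+|dG|\max_v|W(v)|,$$
where $v$ ranges over unit vectors at $G(x)$.
\end{lemma}

\begin{proof}
Write $\omega=d\beta$, where $\beta$ is $-P(z')dx_2'$ or $P(z')dx_1'$ and $P(s)=\int_0^sp$. For $y_0,y_1\in Y\cup\partial Y$ other than parabolic points, let $\beta(y_0,y_1)$ be the integral of $\beta$ along the geodesic from $y_0$ to $y_1$. This is continuous in the endpoints. Put
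$$\Phi(y_0,y_1,y_2)=\beta(y_0,y_1)+\beta(y_1,y_2)+\beta(y_2,y_0).$$
For points of $Y$, this is the integral of $\omega$ over the geodesic cone from $y_0$ to $[y_1,y_2]$. The cone is ruled, so its Gauss curvature is at most $0$ everywhere and at most $-1$ in the lifts of the cusps. By Gauss--Bonnet it meets these disjoint horoballs in total area at most $\pi$. Hence, summing over all lifts of all cusps,
\begin{equation}\label{eq:GB}
\sum|\Phi|\leq\pi.
\end{equation}
By Fatou's lemma this persists for ideal vertices.

For $\xi\in\partial Y$, first variation gives $d_y\beta(y,\xi)=-\beta+\sigma_\xi$, where $\sigma_\xi(v)=\int_0^\infty\omega(\mathcal J,\dot\gamma)\,dt$. Here $\gamma$ is the ray from $y$ to $\xi$, and $\mathcal J$ is the stable normal Jacobi field whose initial value is the normal part of $v$. We have $|\mathcal J|''\geq0$ everywhere and $|\mathcal J|''\geq|\mathcal J|$ in the horoballs. So $\sum|\sigma_\xi(v)|\leq-|\mathcal J|'(0)\leq|W(\dot\gamma(0))||v|$.

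Write $\xi_a=\varphi(\theta_a)$, integrate over independent unit vectors $\theta_a$ at $x$, and define
\begin{align*}
\hat\omega&=4\iiint\Phi(\xi_0,\xi_1,\xi_2)\,\theta_0\wedge\theta_1,\\
\zeta&=\int G^*\sigma_{\xi_0}-2\iint\Phi(G(x),\xi_0,\xi_1)\,\theta_1.
\end{align*}
These satisfy the stated bounds. Fix $o\in Y$, and put
$$\hat\beta=2\iint\Phi(o,\xi_0,\xi_1)\,\theta_1,\qquad\lambda=\int\big(\beta(G(x),\xi_0)-\beta(o,\xi_0)\big).$$
The integrands are locally bounded by \eqref{eq:GB}. Using $d_x\nu_x=2\theta\nu_x$, $\int\theta=0$ and the cocycle identity for $\Phi$, we find $d\hat\beta=\hat\omega$ and $d\lambda=-G^*\beta+\hat\beta+\zeta$. Apply $d$ to the last equation.
\end{proof}

The function $|\zeta|$ is bounded and integrable on $X$, so $z|\zeta|$ is integrable by \eqref{eq:bath}. We may therefore integrate by parts, cutting off in $\log z$. Since $|dx_a|=z$, any bounded Lipschitz function $\chi$ on $X$ satisfies
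\begin{equation}\label{eq:parts}
\Big|\int_X\chi\,dx_a\wedge(G^*\omega-\hat\omega)\Big|\leq\int_Xz\,|d\chi|\,|\zeta|.
\end{equation}

\subsection{An explicit bound}

\begin{theorem}\label{thm:global}
For any metric $g$ as in Section \ref{sec:background},
$$\sum_i\area(\partial U_i)\,e^{2d_i}\leq\frac{64\pi^2}{27}\vol(M,g_0).$$
\end{theorem}

\begin{proof}
Take $\omega=\omega_2$ with $p\geq0$. By cyclic symmetry of $\Phi$, we may replace $\theta_0\wedge\theta_1$ in $\hat\omega$ by $\frac13(\theta_0\wedge\theta_1+\theta_1\wedge\theta_2+\theta_2\wedge\theta_0)$. Let $a$ be the absolute value of the $x_2$--component of $\theta_0\times\theta_1+\theta_1\times\theta_2+\theta_2\times\theta_0$. The three terms are orthogonal in $L^2$ and each has mean square norm $2/3$, so $\iiint a^2=2/3$.

Define $\mathcal V_i$ by $\int_X\iiint|\Phi|=\pi\mathcal V_i$. Then $\sum\mathcal V_i\leq\vol(M,g_0)$ by \eqref{eq:GB}. Now use \eqref{eq:flux}, then \eqref{eq:parts} with $\chi=1$, and then the proof of \eqref{eq:bath} with $h=|\Phi|/\pi$:
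$$e^dA\int p\leq\frac43\int_X\iiint az|\Phi|\leq\frac{4\pi}3\Big(\frac43A\mathcal V_i\Big)^{1/2}.$$
Let $\int p\to1$, square, and sum over $i$.
\end{proof}

\subsection{A bound by the defect}
Suppose now that $Z\subset M$ is a closed set, possibly empty, at $g$--distance at least $1$ from the $U_i$, and that $g$ has curvature in $[-2,-\frac12]$ outside $Z$.

\begin{define}
Put $\eps(x)=1$ if $\dist(G(x),Z)\leq2$. Otherwise put
$$\eps(x)^2=\min\{1,\;D(x)+\min_Q|dG(x)-Q|^2\}.$$
The \emph{defect} is $\DD=\int_{(M,g_0)}\eps^2$.
\end{define}

\begin{theorem}\label{thm:defect}
$\sum_i\area(\partial U_i)\sinh^2d_i\leq C\DD$.
\end{theorem}

\begin{proof}
\emph{Step 1: discarding the bad set.}
Let $\psi\colon M\to[0,1]$ be a $1$--Lipschitz function of $\dist(\cdot,Z)$, equal to $0$ where this distance is at most $1$ and to $1$ where it is at least $2$. Let $\chi_0$ be a piecewise linear function, equal to $0$ below $1/10$ and to $1$ above $1/5$. Define $\chi$ by
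$$1-\chi=\psi(G)\,\chi_0(\det(I-H)).$$
Where $\chi<1$ we have $|dG|\leq C$ by \eqref{eq:bounded}, and so $H$ has bounded derivative there. Where $\chi>0$ we have $\eps\geq c$, because $\det(I-I/3)>1/5$. Thus $\chi+|d\chi|\leq C\eps^2$ almost everywhere, and $\sum|\zeta|\leq C$ wherever $d\chi\neq0$.

We use two choices of $p$. The first is $p_0=f(s)/s^2$, where $f(s)=(1-1/s)^2$ for $s\geq1$ and $f=0$ for $s\leq 1$. The second is a fixed nonzero $p_1\geq0$ supported in $[2,3]$. Summing over the four resulting forms $\omega$, put
$$\DD_i=\int_\Omega\eps^2+\sum_\omega\int_X\big(\chi|\hat\omega|+|d\chi||\zeta|\big),\qquad\eta=\sqrt{A\DD_i}.$$
By Lemma \ref{lem:smear}, $\sum\DD_i\leq C\DD$. So it suffices to prove that $A\sinh d\leq C\eta$.

Let $dm=(1-\chi)\,d\!\vol$ on $\Omega$. Let $\kappa$ be the cofactor matrix of $dG$ in the orthonormal coordinate frames, and let $\alpha=|dG-I|$ in those frames. By \eqref{eq:flux}, \eqref{eq:parts} and \eqref{eq:bath}, for $p=p_0$ or $p_1$,
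\begin{equation}\label{eq:k12}
\begin{split}
\int zz'^2p(z')\kappa_{11}\,dm&=e^{-d}A\int p+O(\eta),\\
\int zz'^2p(z')\kappa_{22}\,dm&=e^{d}A\int p+O(\eta).
\end{split}
\end{equation}
Below, $f$ and $f'$ are evaluated at $z'$. Integrate the exact form $d\big(z\,G^*(p_0\,dx_1'\wedge dx_2')\big)$ against $1-\chi$. Since $\int_\Omega z|d\chi|\leq C\eta$, this gives
\begin{equation}\label{eq:k3}
\int z\big(f\kappa_{33}+(z'f'-2f)J\big)\,dm=O(\eta).
\end{equation}
Also $|J|\leq C$ on $\Omega$ by \eqref{eq:bounded}. So \eqref{eq:degree} gives, for $|q|\leq2$,
\begin{equation}\label{eq:q}
\int q(z')J\,dm=A\int_1^\infty q(s)s^{-3}\,ds+O(\DD_i).
\end{equation}

Where $\chi<1$ in $\Omega$, we claim that
\begin{equation}\label{eq:pointwise}
|J-1|\leq C\eps,\qquad\tr\kappa-2J\leq1-c\alpha^2+C\eps^2,\qquad|\kappa_{22}-\kappa_{11}|\leq C(\eps+\alpha^2).
\end{equation}
As $dG$ is bounded there, we may assume that $\eps$ is small. Write $dG=Q(I+S)$, with $Q$ a rotation, $S$ symmetric and $|S|\leq\eps$. Then $J=1+\tr S+O(\eps^2)$ and $\kappa=Q\big((1+\tr S)I-S\big)+O(\eps^2)$. The claim follows from $\tr Q=3-\frac12|Q-I|^2$ and $1-Q_{aa}=O(|Q-I|^2)$.

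In particular $1\leq2J+C\eps^2$, so $m(\Omega)\leq A+C\DD_i$ by \eqref{eq:q}. If $\DD_i>A$, then \eqref{eq:k12} and \eqref{eq:bath} give $e^dA\leq C\eta$, and we are done. From now on assume $\DD_i\leq A$, so that $\DD_i\leq\eta$.

\emph{Step 2: the map nearly preserves heights and directions.}
Add \eqref{eq:k3} to both equations \eqref{eq:k12} for $p_0$. Use \eqref{eq:pointwise} and $\int_\Omega z\eps^2\leq C\eta$ to get
\begin{equation}\label{eq:sum}
2A\int p_0+c\int zf\alpha^2\,dm\leq\int z(f+z'f'J)\,dm+C\eta.
\end{equation}
The function $F(s)=sf(s)$ is convex. Put $\BB=F(z)-F(z')-F'(z')(z-z')\geq0$. Then
$$z(f+z'f'J)=F(z)+z'^2f'J-\BB+(z-z')z'f'\,(J-1).$$
The first term on the right integrates to at most $\int_XF(z)=A\int p_0$. By \eqref{eq:q}, the second integrates to $A\int p_0+O(\DD_i)$. To bound the last term, note that $z'f'=2(z'-1)/z'^2$, and
$$\BB=\frac{(z-z')^2}{zz'^2}\ \ \text{if }z\geq1,\qquad\frac{(z'-1)(z'-z)}{z'^2}\leq\BB\leq2\ \ \text{if }z<1.$$
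In either case the last term is at most $\frac12\BB+C(1+z)\eps^2$. So \eqref{eq:sum} yields
\begin{equation}\label{eq:slack}
\int(zf\alpha^2+\BB)\,dm\leq C\eta.
\end{equation}

\emph{Step 3: the shape.}
Subtract the equations \eqref{eq:k12} for $p_1$. By \eqref{eq:pointwise},
$$A\sinh d\leq C\int_{2\leq z'\leq3}z(\eps+\alpha^2)\,dm+C\eta.$$
On this set $f\geq1/4$, and $z\leq36\BB$ wherever $z\geq6$. By \eqref{eq:slack} and Cauchy--Schwarz, the integral is at most $C\eta+6\sqrt{m(\Omega)\DD_i}\leq C\eta$.
\end{proof}

\section{Negative Curvature for Slopes Longer Than Six}\label{sec:metric}

\begin{theorem}\label{thm:six}
Suppose that $\ell_j>6$ for all $j$, and let $r_*>\log(2/\sqrt3)$. Then $M$ has a complete smooth metric of negative curvature which agrees with the metric of $N$ outside the $r_*$--neighborhood of $\bigcup V_j$.
\end{theorem}

We first replace each filled cusp by a cone, and then round off its tip. The first step is a smooth variant of the convex hull construction of Epstein and Penner \cite{ep}, written in terms of support functions.

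\subsection{Rounding off a cone}
Consider a metric $dr^2+g_r$ on $T^2\times\mathbb R$. Let $\II=\frac12\partial_rg_r$, and let $\mathcal W$ be the shape operator. The curvature operator has a radial block $-(\partial_r\mathcal W+\mathcal W^2)$, a tangential entry $K(g_r)-\det\mathcal W$, and mixed entries given by tangential derivatives of $\II$. The curvature is negative exactly when this operator is negative definite.

The first lemma is an analogue of a gluing lemma of Perelman \cite{perelman}.

\begin{lemma}\label{lem:glue}
Suppose that $dr^2+g_r$ is continuous, and is smooth and negatively curved on each of $r\leq0$ and $r\geq0$. Suppose that the one-sided second fundamental forms at $r=0$ satisfy $0<\II_-<\II_+$. Then a change in an arbitrarily small neighborhood of $r=0$ makes the metric smooth and negatively curved.
\end{lemma}

\begin{proof}
Convolve $g_r$ in $r$ with a standard mollifier $\phi_\delta$, and put $a=\int_{-\infty}^r\phi_\delta$. For $|r|\leq\delta$, the new form $\II$ is $(1-a)\II_-+a\II_++o(1)$ as $\delta\to0$. The new $\partial_r\II$ is the same average of the one-sided values, plus $\phi_\delta(r)(\II_+-\II_-)+o(1)$.

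Where $a$ is close to $0$ or $1$, the curvature operator is close to a one-sided value plus a nonpositive term. Elsewhere the radial block tends to $-\infty$, the mixed entries stay bounded, and the tangential entry is at most its value on the side $r\leq0$, up to $o(1)$. So the curvature is negative for small $\delta$. Away from $r=0$ the convolution converges in $C^2$, and we may cut it off.
\end{proof}

\begin{define}
A metric $h$ on a torus with a slope $s$ is \emph{fillable} if there is a smooth path of metrics $h_\tau$, $0\leq\tau\leq1$, with $h_1=h$, $\;\partial_\tau h_\tau>0$ and $K(h_\tau)<1$, such that $h_0$ is flat and gives $s$ length greater than $2\pi$.
\end{define}

This condition is open in the $C^2$ topology, since we may add $\tau(h'-h)$ to the path.

\begin{lemma}\label{lem:cone}
Let $dt^2+t^2\tilde h_t$, for small $t>0$, be negatively curved. Suppose that $\tilde h_t$ is smooth up to $t=0$ and that $\tilde h_0$ is fillable. Then an arbitrarily small neighborhood of the tip can be replaced by a solid torus with meridian $s$, keeping the metric smooth and negatively curved.
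\end{lemma}

\begin{proof}
Choose $\delta$ and then $t$ so small that $(1-\delta)^2\tilde h_t$ is fillable, by a path $h_\tau$, and that level $t$ has principal curvatures greater than $(1-\delta/2)/t$. Put $r_1=t/(1-\delta)$ and $r_0=r_1e^{-1/\eta}$, with $\eta>0$ small. On $r_0\leq r\leq r_1$ consider
$$dr^2+r^2h_\tau,\qquad\tau=1+\eta\log(r/r_1).$$
With $S=\frac12h_\tau^{-1}\partial_\tau h_\tau>0$, the shape operator is $(I+\eta S)/r$. After multiplying by $r^2$, the radial block is $-\eta S+O(\eta^2)$, the tangential entry is $K(h_\tau)-1+O(\eta)$, and the mixed entries are $O(\eta)$. So the curvature is negative for small $\eta$.

Level $r_1$ is isometric to level $t$ and has smaller principal curvatures, so Lemma \ref{lem:glue} applies there. The $2\pi$--theorem \cite{bh} gives a negatively curved solid torus with meridian $s$, boundary $h_0$, and principal curvatures $1$ along the boundary. Scale it by $r_0$ and attach it at level $r_0$, again by Lemma \ref{lem:glue}.
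\end{proof}

\subsection{A convex neighborhood of each cusp}
Shrink the $V_j$ slightly so that their closures are disjoint. Let $B_p\subset\HH^3$ be their lifts, and let $e_p$ be the exponential of the signed distance to $\partial B_p$, negative inside. Then $\nabla^2e_p=e_pI$. Put $b=2/\sqrt3$.

\begin{lemma}\label{lem:link}
There is an equivariant family of closed convex sets $D_p\supset B_p$ with smooth, strictly convex boundary, with the following properties. On $D_p$ we have $e_p\leq b$ and $e_p<e_q$ for all $q\neq p$. The third fundamental form $\III$ of $\partial D_p$ descends to a fillable metric on the cusp torus.
\end{lemma}

\begin{proof}
Take $B_p=\{z\geq1\}$. The other $B_q$ have Euclidean diameters $\delta_q<1$, and $|q-q'|^2>\delta_q\delta_{q'}$. The condition $e_p<e_q$ reads $z^2>\delta_q-|x-q|^2$.

For $\delta_q\geq3/4$, put $a_q=\sqrt{\delta_q-3/4}<1/2$. For $a,a'\in[0,\frac12]$ we have $(a^2+\frac34)(a'^2+\frac34)\geq(a+a')^2$, since the difference is nonincreasing in each variable and vanishes at $a=a'=\frac12$. So the closed discs $|x-q|\leq a_q$ are disjoint. Enlarge them slightly and equivariantly to disjoint discs of radii less than $1/2$.

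Put $u=3/4$ outside these discs. On a disc of radius $a$ about $q$, choose $a_q<a'<a$, and let $u$ be a radial mollification of $\frac34+(1-\epsilon)(a'^2-|x-q|^2)_+$, with $\epsilon$ small. We can arrange that $u$ is radially nonincreasing, equals $3/4$ near the boundary of the disc, and satisfies
$$\tfrac34\leq u<1,\qquad\operatorname{Hess}u>-2I,\qquad u>\delta_q-|x-q|^2\ \text{ for all }q.$$
Let $D_p=\{z^2\geq u(x)\}$. By the Hessian bound it lies strictly above its tangent hemispheres, to second order. It remains to prove that $\III$ is fillable.

The hemisphere tangent over $x$ has center $y=x+\frac12\nabla u$ and radius $\varrho$, where $\varrho^2=u+\frac14|\nabla u|^2$. The map $x\mapsto y$ is a diffeomorphism, radial on each disc and the identity elsewhere, and $2\varrho\,d\varrho=\langle\nabla u,dy\rangle$. The form $\III$ is the pullback of the de Sitter metric $(|dy|^2-d\varrho^2)/\varrho^2$ on the space of planes. By the Gauss equation its curvature is $1-1/\det\mathcal W<1$.

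Outside the discs, $\III=b^2|dy|^2$. On a disc, in polar coordinates $(r,\phi)$ for $y$, we have $\varrho'\leq0$. So $\III=d\theta^2+F^2d\phi^2$, with $0\leq\theta\leq\theta_0$, where
$$F=\frac r\varrho,\qquad k:=\frac{dF}{d\theta}=\frac{1-r\varrho'/\varrho}{\sqrt{1-\varrho'^2}}\geq1.$$
The curvature bound says that $k^2+F^2$ increases with $\theta$. At the boundary $k=1$ and $F=ba$, so $k^2+F^2\leq1+b^2a^2\leq b^2$. Therefore
$$ba\geq\theta_0=\int_0^{ba}\frac{dF}k\geq\int_0^{ba}\frac{dF}{\sqrt{1+b^2a^2-F^2}}=\arctan(ba)\geq\frac\pi3\,a.$$
The last step uses the concavity of $\arctan$, $a\leq1/2$, and $\arctan(b/2)=\pi/6$.

Since $\ell_j>6$, we may choose $1<\lambda<\pi/3$ with $\lambda\ell_j>2\pi$. Choose a smooth nondecreasing function $P$ on $[0,a]$, constant near $0$ and equal to $b$ near $a$, with $P>\lambda$ and $\int_0^aP=\theta_0$. Redefine the radial coordinate $r$ by $d\theta=P\,dr$. This does not change $r$ near the boundary of the disc. Now $\lambda r<F\leq b^2r$ for $r>0$. Define
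$$h_\tau=P_\tau^2dr^2+F_\tau^2d\phi^2,\qquad P_\tau=\tau P+(1-\tau)\lambda,\qquad F_\tau=\tau F+(1-\tau)\lambda r,$$
and $h_\tau=(\tau b+(1-\tau)\lambda)^2|dy|^2$ outside the discs. This is a smooth path with $\partial_\tau h_\tau>0$. It ends at $\III$, and it starts at a flat metric in which $s_j$ has length $\lambda\ell_j$.

Finally, $F_\tau'/P_\tau=1+\omega(k-1)$, where $\omega=\tau P/P_\tau$ is nondecreasing in $r$. Since $k\geq1$,
$$K(h_\tau)=-\frac{(F_\tau'/P_\tau)'}{P_\tau F_\tau}\leq-\frac{\omega k'}{P_\tau F_\tau}=K(h_1)\,\frac{\tau P^2F}{P_\tau^2F_\tau}.$$
Both $P_\tau/P$ and $F_\tau/F$ are at least $1-(1-\tau)/4$, whose cube is at least $\tau$. So $K(h_\tau)\leq\max\{0,K(h_1)\}<1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:six}}
For a function $\sigma$ on an open subset of $\HH^3$, put $S(\sigma)=\sigma I-\nabla^2\sigma$. Since the curvature is $-1$, this tensor satisfies the Codazzi equation. If $S=S(\sigma)>0$, it follows that the metric $\langle S\cdot,S\cdot\rangle$ has Levi-Civita connection $S^{-1}\nabla S$. Its curvature on the plane spanned by $v$ and $w$ is therefore $-|v\wedge w|^2/|Sv\wedge Sw|^2<0$.

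Let $t=t_p$ be the distance to $D_p$, and let $\mathcal W_t\geq\tanh t$ be the shape operator of its level sets. Outside $D_p$ put $\sigma_p=e_p-\eta(\cosh t-1)$, with $\eta>0$ small. In the radial and tangential directions,
\begin{equation}\label{eq:S}
S(\sigma_p)=\eta\,\big(1\oplus(\sinh t\,\mathcal W_t-\cosh t+1)\big)>0.
\end{equation}
As $B_p\subset D_p$, we have $(1-\eta)e_p\leq\sigma_p\leq e_p$. Fix a constant $\sigma_0$ with $b<\sigma_0<e^{r_*}$. For small $\eta$, the minimum of $\sigma_0$ and the $\sigma_p$ is attained only by $\sigma_p$ near $\partial D_p$, and only by $\sigma_0$ outside the $r_*$--neighborhood of the horoballs.

Let $\sigma$ be a regularized minimum of this locally finite family, with small parameter $\epsilon$ \cite[Lemma I.5.18]{demailly}. It is a smooth concave function of its arguments and is within $\epsilon$ of their minimum. Its partial derivatives $w_i\geq0$ have sum $1$ and vanish on arguments more than $2\epsilon$ above the minimum. It equals the minimum when only one argument is that small. Thus $S(\sigma)\geq\sum w_iS(\sigma_i)-3\epsilon I$. The set where several arguments are active is cocompact and avoids the $\partial D_p$, so $S(\sigma)>0$ for small $\epsilon$.

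The metric $\sigma_0^{-2}\langle S(\sigma)\cdot,S(\sigma)\cdot\rangle$ descends to the complement in $N$ of the images of the $D_p$. It is negatively curved, and it is the original metric where $\sigma=\sigma_0$. By \eqref{eq:S}, near $\partial D_p$ it is a constant multiple of $dt^2+t^2\tilde h_t$, with $\tilde h_t$ smooth and $\tilde h_0=\III$. Lemmas \ref{lem:link} and \ref{lem:cone} complete the proof. \qed

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Shrink each $U_i$ by distance $r_*$, and apply Theorem \ref{thm:global} to the metric of Theorem \ref{thm:six}. As $r_*\to\log(2/\sqrt3)$, the areas are multiplied by a factor tending to $3/4$.
\end{proof}

\section{Bounding the Defect}\label{sec:defect}

Assume that every $\ell_j>6$, and put $\EE=\sum A_j/\ell_j^4$. We will bound $\vol(M)$ above using scalar curvature, and below using the natural map. The two bounds agree up to $C\EE$, and the defect must fit in the gap.

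\subsection{The comparison metric}
Call $s_j$ \emph{long} if $\ell_j\geq\ell_0$, for a large universal constant $\ell_0$, and \emph{short} otherwise. Write a cusp with a long slope of length $\ell$ as $dr^2+e^{2r}(dx^2+dy^2)$, $r\leq0$, with the slope in the $x$ direction. Fix a smooth cutoff $\chi_1$, equal to $1$ for $r\leq-3$ and to $0$ for $r\geq-2$. Put $k=\pi^2\ell^{-2}\chi_1e^{-r}$, and replace the metric by
$$dr^2+(e^r-k)^2dx^2+(e^r+k)^2dy^2,\qquad r\geq\log(\pi/\ell).$$
This is a smooth solid torus with the correct meridian. It is hyperbolic outside the \emph{shell} $-3\leq r\leq-2$. On the shell, the curvature tensor differs from the hyperbolic one by $O(\ell^{-2})$, and its covariant derivative is $O(\ell^{-2})$. We choose $\ell_0$ so that the curvature lies in $[-2,-\frac12]$. The scalar curvature $R$ satisfies
$$(R+6)(e^{2r}-k^2)=2(k^2)''-2k'^2-6k^2,$$
so $R+6=O(\ell^{-4})$. If the cusp has area $A$, the solid torus has volume
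$$A\int(e^{2r}-k^2)\,dr=A/2-\pi^2A/\ell^2+O(A/\ell^4).$$

Let $(N',g')$ be the result of filling all the long slopes in this way. Since $A_j\leq\ell_0^4A_j/\ell_j^4$ for each short slope,
\begin{equation}\label{eq:volg}
\vol(N',g')=\vol(N)-\pi^2\sum_jA_j/\ell_j^2+O(\EE),\qquad\int_{N'}|R+6|\leq C\EE.
\end{equation}

Now fill the short slopes by Theorem \ref{thm:six}, with $r_*<1$. This gives a metric $g$ on $M$. Let $Z\subset M$ be the compact set that replaces the closed $1$--neighborhood of the short cusps. Shrink each $U_i$ by distance $2$, which changes its area by a universal factor. Then Theorem \ref{thm:defect} applies. We will use nothing about $g$ on $Z$ except that its curvature is negative.

\begin{lemma}\label{lem:upper}
$\vol(M)\leq\vol(N',g')+C\EE$.
\end{lemma}

\begin{proof}
We follow Viaggi \cite{viaggi}. By Perelman's work, every metric on a closed hyperbolic 3--manifold has $\int(|R|/6)^{3/2}$ at least equal to the hyperbolic volume; see \cite[Proposition 93.10]{kl} and \cite[Section 2.1]{viaggi}. Fill the remaining cusps of $(N',g')$, if any, by the construction above, along slopes whose lengths tend to infinity. The hyperbolic volumes converge to that of $N'$ \cite{thurston}. In the limit, \eqref{eq:volg} bounds the hyperbolic volume of $N'$ by $\vol(N',g')+C\EE$. Dehn filling does not increase volume \cite{thurston}, so the same bound holds for $M$.
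\end{proof}

\subsection{Horospheres in the comparison metric}
Let $\Lambda\geq\pi$ be a large universal constant, to be chosen in Lemma \ref{lem:weight}. Until then, constants called $C$ do not depend on $\Lambda$. Put $\rho=C_1\Lambda+3$, with $C_1$ as in the proof of Lemma \ref{lem:horo}, and let $M_1=\{y:\dist(y,Z)>\rho\}$.

Define $E\colon M\to[0,1]$ as follows. On $Z$ put $E=0$. At other points outside $M_1$ put $E=1$. For $y\in M_1$, let $E(y)$ be the largest $\ell_j^{-2}$ among the shells within distance $\rho$ of $y$, or $0$ if there are none. For unit vectors $v$ and points $y$, put
$$\MM(v)=\int_0^\infty e^{-t/2}E(\gamma_v(t))\,dt\leq2,\qquad\mu(y)^2=\int_{S_y}\MM^2,$$
where $S_y$ is the unit sphere at $y$.

In $(N',g')$, the $(\rho+3)$--neighborhood of $\partial V_j$ has volume at most $C(\Lambda)A_j$. This follows from Jacobi field comparison, since the curvature is at least $-2$ and the torus has principal curvatures $1$. The geodesic flow preserves Liouville measure, so Minkowski's inequality gives
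\begin{equation}\label{eq:mu}
\int_M\mu^2\leq4\int_ME^2\leq C(\Lambda)\EE,\qquad\vol(M_1)\geq\vol(N',g')-C(\Lambda)\EE.
\end{equation}

Write $W(v)=I-v\otimes v+u(v)$ and $m(v)=\tr u(v)$.

\begin{lemma}\label{lem:horo}
Let $v$ and $v'$ be unit vectors at a point of $M_1$, making an angle $\delta$. Then
$$|u(v')|\leq C\MM(v)+C\delta^2/\Lambda^2,\qquad|m(v')-m(v)|\leq C\Lambda^2\MM(v)^2+C\delta^2/\Lambda^2.$$
\end{lemma}

\begin{proof}
Write $E(t)=E(\gamma_v(t))$ and $\MM=\MM(v)$. Let $t_1\leq\infty$ be the first time at which $\int_0^{t_1}E=1$, and put $T=\min\{t_1,\log(\Lambda/\delta)\}$. Then $\MM\geq e^{-t_1/2}$, so
\begin{equation}\label{eq:T}
e^{-2T}\leq\MM^2+\delta^2/\Lambda^2.
\end{equation}
For $t\leq T$ we have $\dist(\gamma_v(t),Z)\geq\rho-1$, since coming closer takes more than one unit of time with $E=1$. So on the ball of radius $\rho-2$ about $\gamma_v(t)$, inequality \eqref{eq:W} holds, and the curvature error and its derivative are at most $CE(t)$.

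Join $v$ to $v'$ by an arc of unit vectors of length $\delta$. As long as the corresponding geodesics stay in these balls, their Jacobi fields satisfy $|\mathcal J|+|\mathcal J'|\leq\exp(t+C\int_0^tE)\leq C_1e^t$. Since $C_1\delta e^T\leq\rho-3$, by continuity they do stay in the balls until time $T$.

Along either $\gamma_v$ or $\gamma_{v'}$, the Riccati equation reads $u'=2u+u^2+\mathcal K$, with $|\mathcal K|\leq CE(t)$ and $\tr\mathcal K=\mathrm{Ric}(\dot\gamma,\dot\gamma)+2$. Since $u\geq-I$, we have $|u|'\geq|u|-CE$. Integrating back from $|u(T)|\leq C$ gives $\int_0^T|u|\leq C$. We also have $|u|'\geq(2-|u|)|u|-CE$, and so
\begin{equation}\label{eq:u}
|u(t)|\leq C\int_t^Te^{-2(s-t)}E(s)\,ds+Ce^{-2(T-t)}.
\end{equation}
Setting $t=0$ and using \eqref{eq:T} proves the first estimate.

Taking traces in the Riccati equation gives
$$m(0)=-\int_0^Te^{-2t}\big(|u|^2+\tr\mathcal K\big)\,dt+e^{-2T}m(T).$$
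By \eqref{eq:u}, $e^{-t}|u(t)|\leq Ce^{-t/2}\MM+Ce^{t-2T}$. So on each geodesic the terms other than $\tr\mathcal K$ contribute at most $C\MM^2+Ce^{-2T}$. The two values of $\tr\mathcal K$ at time $t$ differ by at most $CE(t)\,\delta e^t$. They therefore contribute at most $C\delta\MM\leq C\Lambda^2\MM^2+C\delta^2/\Lambda^2$ to the difference.
\end{proof}

Let $\overline m(y)=\int_{S_y}m$. Taking $v'=v$ in the lemma shows that $|u|\leq C\MM$ over $M_1$, so $|\overline m|\leq C\mu$ there. The average of $\overline m$ is much smaller:
\begin{equation}\label{eq:mbar}
\Big|\int_{M_1}\overline m\Big|\leq C(\Lambda)\EE.
\end{equation}
To see this, let $\psi$ be the cutoff from the proof of Theorem \ref{thm:defect}. The derivative of $\psi m$ along the geodesic flow has integral zero. Over $M_1$ this derivative is $2m+|u|^2+\tr\mathcal K$, and $\tr\mathcal K$ has spherical average $(R+6)/3$. Outside $M_1$ it is bounded and supported where $E=1$. So \eqref{eq:mbar} follows from \eqref{eq:volg} and \eqref{eq:mu}.

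\subsection{A weighted Jacobian inequality}

\begin{lemma}\label{lem:weight}
There are universal constants $\Lambda$ and $C_2$ with the following property. Put $w=\max\{0,\,1+\frac32\overline m-C_2\mu^2\}$ on $M_1$, and $w=0$ elsewhere. Then $w(G)\,J\leq1-c\eps^2$ everywhere.
\end{lemma}

\begin{proof}
Let $y=G(x)$. We may assume that $w(y)>0$ and $J(x)>0$. Then $\mu\leq C/\sqrt{C_2}$ and $w\leq1+C\mu$ at $y$.

Put $\overline u=\int u(\Theta)$, so that $\overline W=I-H+\overline u$. Let $Q$ attain the minimum defining $D$. Apply Lemma \ref{lem:horo} with $v=Q\theta$, which is uniformly distributed on $S_y$, and integrate. Taking $v'=\Theta(\theta)$, and then taking $v'$ fixed, we obtain
\begin{gather*}
|\overline u|\leq C\mu+CD/\Lambda^2,\qquad|\tr\overline u-\overline m|\leq C\Lambda^2\mu^2+CD/\Lambda^2,\\
\max_{S_y}|u|\leq C\mu+C/\Lambda^2.
\end{gather*}

Suppose that $D\geq1/100$. We have $\overline W\geq(1-\max|u|)(I-H)$. So by \eqref{eq:dG} and Lemma \ref{lem:alg}, $wJ\leq(1+C\mu+C/\Lambda^2)(1-c)$. This is at most $1-c/2$ when $\Lambda$ and $C_2$ are large.

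Suppose that $D<1/100$. Then $H=I/3+O(\sqrt D)$ and $B=Q/3+O(\sqrt D)$. Hence $dG=Q+O(\sqrt D+\mu)$, and $\eps^2\leq C(D+\mu^2)$. Moreover
\begin{align*}
J&=\frac{J_0}{\det(I+(I-H)^{-1}\overline u)}\leq(1-cD)\big(1-\tfrac32\tr\overline u+C\sqrt D\,|\overline u|+C|\overline u|^2\big)\\
&\leq1-\tfrac32\overline m-(c-C/\Lambda^2)D+C\Lambda^2\mu^2.
\end{align*}
Fix $\Lambda$ so that $C/\Lambda^2\leq c/2$, and then take $C_2\geq C\Lambda^2+1$. The terms in $\overline m$ cancel in the sum, giving $w+J\leq2-\frac c2D-\mu^2$. Now use $wJ\leq(w+J)^2/4$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:volume}]
By \eqref{eq:mu} and \eqref{eq:mbar}, $\int w\geq\vol(N',g')-C\EE$. By \eqref{eq:degree} and Lemma \ref{lem:weight}, $\int w\leq\vol(M)-c\DD$. Together with Lemma \ref{lem:upper}, this gives
$$\vol(N',g')-C\EE+c\DD\leq\vol(M)\leq\vol(N',g')+C\EE.$$
Theorem \ref{thm:volume} now follows from \eqref{eq:volg}. Also $\DD\leq C\EE$, so Theorem \ref{thm:main} follows from Theorem \ref{thm:defect}.
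\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:height}]
Choose every horocusp so that its shortest slope has length $1$. These have disjoint interiors by Shimizu's lemma, and their areas are at least $\sqrt3/2$. Hence $\ell_j\geq6.45\,(3/4)^{1/4}>6$, and $A_j/\ell_j^4=1/(A_jL_j^4)\leq2L_j^{-4}$. For the cusp $U$ in question, $h(N)^2=\area(\partial U)$. Normalized lengths change by a factor of at most $e^d$, so $|h(M)-h(N)|\leq2h(N)\sinh d$. Apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Sharpness}\label{sub:sharp}
Let $N$ be the Whitehead link complement. By Neumann and Reid \cite[Section 6]{nr}, the nearby structures in which the second cusp stays complete are parameterized by $x$ near $i$. The second cusp has modulus $4x/(1-x^2)-2$, and the longitude of the first has logarithmic holonomy $4\log x-2\pi i$. Filling the first cusp along a slope of large length $\ell$ therefore gives $|x-i|\asymp\ell^{-1}$. The modulus has a simple critical point at $i$, so $d\asymp\ell^{-2}$. Thus the two sides of Theorem \ref{thm:main} are comparable.

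Now pass to the $n$--fold cyclic cover dual to a Seifert surface of the second component. The linking number is zero, so the first cusp lifts to $n$ isometric copies. The second lifts to one cusp with $n$ times the area, and $d$ is unchanged. Both sides of the inequality are multiplied by $n$.

\section{Cusp Shapes of Hyperbolic Knots}\label{sec:knots}

\subsection{An initial manifold}
Let $K$ have a prime, twist reduced diagram with $n\geq2$ twist regions, containing $c_1,\dots,c_n$ crossings. Add a crossing circle at each twist region, and let $N$ be the complement of the resulting link. Then $N$ is hyperbolic, and $S^3-K$ is obtained from it by filling the crossing circles.

By \cite[Sections 2 and 3]{fp} and \cite[Section 6]{purcell}, $N$ has horocusps with disjoint interiors, tiled by rectangles with one side of length $1$ and the other of length at least $1$, with the following properties.
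\begin{enumerate}
\item The $j$-th crossing circle has area $A_j=2w_j$, where $w_j\geq1$, and its filling slope has length $\ell_j=(w_j^2+c_j^2)^{1/2}$.
\item The cusp of $K$ has meridian of length $2$ and area $A\geq4n$.
\end{enumerate}
Agol and D.~Thurston \cite[Appendix]{lack2} showed that $\vol(N)\leq10v_3(n-1)$, where $v_3<1.015$ is the volume of a regular ideal tetrahedron.

\subsection{Proof of Theorem \ref{thm:knots}}
Every $\ell_j\geq\sqrt{37}>6$. The cusp of $K$ has height $A/4$ in $N$, so $H\geq e^{-2d}A/4$. By Theorem \ref{thm:explicit} and $\vol(S^3-K)\leq\vol(N)$,
$$H\geq\frac{81A^2}{1024\pi^2\vol(N)}\geq\frac{81\,n}{640\pi^2v_3}>\frac n{80}.$$
The meridian has length at least $1$ on the maximal cusp, so the area of that cusp is at least $H$. By B\"or\"oczky's density bound \cite{bor}, this area is at most $\sqrt3\vol(S^3-K)/v_3\leq10\sqrt3(n-1)$.

Finally, $\sum A_j\leq2\vol(N)\leq Cn$ and $\ell_j\geq c$. So Theorem \ref{thm:main} gives $4n\sinh^2d\leq Cn/c^4$. Hence $d\leq C/c^2$, and $H\geq e^{-2d}n\geq(1-C/c^2)n$. \qed

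\begin{remark}
Eudave-Mu\~noz and Luecke \cite{eml} found hyperbolic knots with bounded cusp volume and unbounded tunnel number. Tunnel number is at most linear in $n$, so prime, twist reduced diagrams of these knots have $n\to\infty$, while $H$ stays bounded. For the corresponding fillings, $e^{2d}\geq n/H$, so $A\sinh^2d$ grows at least quadratically in $n$. On the other hand, $\sum A_j/\ell_j^4\leq n$. Thus Theorem \ref{thm:main} fails for general hyperbolic fillings.
\end{remark}

\end{document}
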